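\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\title{The largest ternary cyclotomic coefficient with one free prime can be as small as $p/\log p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Given odd primes $p<q$, let $M(p;q)$ be the largest absolute value of a coefficient of
the cyclotomic polynomials $\Phi_{pqr}(x)$, where $r>q$ runs through the primes. In 2011 Gallot,
Moree and Wilms asked for the size of $m(p)=\liminf_{q}M(p;q)$, and in particular whether
$m(p)/p$ stays away from zero. We show that it does not, and that $m(p)\sim p/\log p$.\\
\indent We also determine $M(p;q)$ up to an absolute constant factor for every pair $p<q$, and we
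evaluate it exactly when $|uq-vp|=1$ has a solution in small positive integers.
\end{abstract}

\section{Introduction}
Let
$$\Phi_n(x)=\prod_{d|n}(x^d-1)^{\mu(n/d)}=\sum_{k\ge 0}a_n(k)x^k$$
be the $n$th cyclotomic polynomial and let $A(n)=\max_k|a_n(k)|$ be its height. Heights larger than
one first appear in the ternary case, where $n=pqr$ with primes $2<p<q<r$. Put
$$M(p;q)=\max_{r>q}A(pqr),\qquad M(p)=\max_{q>p}M(p;q),\qquad m(p)=\liminf_{q\to\infty}M(p;q).$$
Duda \cite{Duda} proved that, once $q$ is large enough, $M(p;q)$ depends only on $q$ modulo $p$.
Thus $m(p)$ is the smallest of these $p-1$ eventual values.\\
\indent The size of $M(p)$ is known. M\"oller \cite{Moeller} showed that $M(p)\ge (p+1)/2$. The
lower bound of Gallot and Moree \cite{GM1} and the upper bound of Juran et al.\ \cite{JMRSV}, who
built on work of Zhao and Zhang, together give $M(p)\sim 2p/3$.\\
\indent The functions $M(p;q)$ and $m(p)$ were introduced by Gallot, Moree and Wilms \cite{GMW}. They
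proved that $M(p;q)\ge 2$ always, and that $M(p;q)=(p+1)/2$ for all large
$q\equiv \pm1,\pm2\pmod p$, so that
$$2\le m(p)\le (p+1)/2.$$
In \cite[Section 11]{GMW} they asked for $m(p)$, and whether $\liminf_{p\to\infty}m(p)/p$ is
positive. As far as we know, even $m(p)\to\infty$ has not been proved before. We answer their
question in the negative by finding the asymptotic behaviour of $m(p)$.

\begin{Thm}
\label{main}
As the prime $p$ tends to infinity, we have $m(p)\sim p/\log p$.
\end{Thm}

Behind this lies a description of $M(p;q)$ for all $q$. If $a$ is an integer, or a fraction with
denominator coprime to $m$, we write $\langle a\rangle_m$ for its least non-negative residue modulo
$m$, and we put $\|a\|_m=\min\{\langle a\rangle_m,\langle -a\rangle_m\}$.

\begin{Def}
Given odd primes $p<q$, we put
$$u=\|1/q\|_p,\qquad v=\|1/p\|_q,\qquad s=\|q\|_p,$$
and we let $\nu$ be the least positive integer that does not divide $s$.
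\end{Def}

The numbers $u$ and $v$ form the least positive solution of $|uq-vp|=1$. It is known that
$M(p;q)\le u+v$ \cite[Section 10]{GMW}, and a recent result of Bachman \cite[Theorem 3]{Bachman}
implies that $M(p;q)\ge u$ for $q>p^2$. The remaining information is carried by $s$ and $\nu$.

\begin{Thm}
\label{order}
Let $p<q$ be odd primes and put $E=\max\{u,s,\lceil p/\nu\rceil\}$. Then
$$\tfrac1{12}\min\{v,E\}\le M(p;q)\le 5\min\{v,E\}.$$
\end{Thm}

In \cite{GMW} the bound $u+v$ is shown to be attained if $q=2p-1$ with $p\ge5$, and if
$q\equiv 1\pmod p$ with $u+v\le (p+1)/2$. We prove that it is attained whenever it is small.

\begin{Thm}
\label{exact}
Let $p<q$ be odd primes. If $u+v\le \max\{s,\lceil (p-s)/\nu\rceil\}$, then $M(p;q)=u+v$.
\end{Thm}

\begin{cor}
\label{small}
Let $\theta>0$. If $p$ is large enough in terms of $\theta$, then $M(p;q)=u+v$ for every prime
$q>p$ with $u+v\le (1-\theta)p/\log p$.
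\end{cor}

Section 2 turns the computation of $M(p;q)$ into a counting problem for arithmetic progressions in
$\mathbb Z/p\mathbb Z\times\mathbb Z/q\mathbb Z$. Section 3 contains an upper bound for this count,
and Section 4 two constructions that give lower bounds. Theorems \ref{order} and \ref{exact} are
deduced in Section 5. The proof of Theorem \ref{main}, in Section 6, also needs a residue class in
which $u$ and $s$ are small and $\nu$ is nearly as large as possible. We find it using Karatsuba's
method for short Kloosterman sums.\\
\indent More on the history of the subject can be found in the survey by Sanna \cite{Sanna}.

\section{Binary coefficients and Kaplan's lemma}
Fix odd primes $p<q$. Choose $\varepsilon\in\{1,-1\}$ with $uq\equiv\varepsilon\pmod p$. The positive
integer $(uq-\varepsilon)/p$ is less than $q/2$ and is congruent to $\pm1/p$ modulo $q$, so it equals
$v$. Put $\delta=(1-\varepsilon)/2$. We have
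\begin{equation}
\label{uv}
uq-vp=\varepsilon,\qquad u<v<q/2,\qquad \varepsilon+\delta\in\{0,1\},\qquad vp-\delta\le uq.
\end{equation}
We let $\tilde s\in\{s,-s\}$ be such that $\tilde s\equiv q\pmod p$. Note that $u,s\le (p-1)/2$ and
$2\le\nu\le s+1<p$.\\
\indent Put $G=\mathbb Z/p\mathbb Z\times\mathbb Z/q\mathbb Z$. We say that the point $(x,y)\in G$ lies
in {\it column} $x$ and in {\it row} $y$. The map
$$F(x,y)=\langle xq+yp+\delta\rangle_{pq}$$
is a bijection from $G$ to $\{0,1,\ldots,pq-1\}$. Let
$$U=\{0,1,\ldots,u-1\}\subset\mathbb Z/p\mathbb Z,\qquad
V=\{-v,\ldots,-2,-1\}\subset\mathbb Z/q\mathbb Z,$$
and put $g(x,y)=\one_U(x)-\one_V(y)$, where $\one$ denotes an indicator function.

\begin{Lem}
\label{binary}
For every $P\in G$ we have $a_{pq}(F(P))=\varepsilon g(P)$.
\end{Lem}
{\it Proof}. Let $\alpha$ and $\beta$ be the positive integers with $\alpha q+\beta p=pq+1$. Given
$0\le f<pq$, write $f\equiv x'q+y'p\pmod{pq}$ with $0\le x'<p$ and $0\le y'<q$. It is classical
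(see Lam and Leung \cite{LL}) that $a_{pq}(f)$ is $1$ if $x'<\alpha$ and $y'<\beta$, is $-1$ if
$x'\ge\alpha$ and $y'\ge\beta$, and is $0$ otherwise.\\
\indent Let $f=F(x,y)$. If $\varepsilon=1$, then $(\alpha,\beta)=(u,q-v)$ and $(x',y')=(x,y)$ in $G$.
So $x'<\alpha$ means $x\in U$, and $y'\ge\beta$ means $y\in V$. If $\varepsilon=-1$, then
$(\alpha,\beta)=(p-u,v)$, and $(x',y')=(x-u,y+v)$ in $G$ because $\delta=vp-uq$. So $x'\ge\alpha$
means $x\in U$, and $y'<\beta$ means $y\in V$. In both cases the assertion follows. \qed\\

Kaplan's lemma \cite[Lemma 1]{Kaplan} states that, for a prime $r>q$ and an integer $k\ge0$,
\begin{equation}
\label{kaplan}
a_{pqr}(k)=\sum_{j=0}^{p-1}\big(b(f_j)-b(f_{j+q})\big),\qquad f_j=\langle (k-j)/r\rangle_{pq},
\end{equation}
where $b(f)=a_{pq}(f)$ if $f\le k/r$ and $b(f)=0$ otherwise. As in Gallot and Moree
\cite[Section 3]{GM2}, we keep track of the two coordinates of $f_j$ rather than of $f_j$ itself.

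\begin{Def}
A configuration consists of an integer $1\le T\le pq$ and a progression
$P_j=(x_j,y_j)=P_0+j(c,d)$, $j\in\mathbb Z$, in $G$, with $c\ne0$ and $d\ne0$. Put $\chi(P)=1$ if
$F(P)<T$ and $\chi(P)=0$ otherwise. The sum of the configuration is
$$S=\sum_{j=0}^{p-1}\big(g(P_j)\chi(P_j)-g(P_{j+q})\chi(P_{j+q})\big).$$
\end{Def}

\begin{Lem}
\label{config}
The number $M(p;q)$ is the maximum of $|S|$ over all configurations.
\end{Lem}
{\it Proof}. Given $r$ and $k$, define a configuration by
\begin{equation}
\label{dictionary}
cq+dp\equiv -\frac1r,\quad F(P_0)\equiv \frac kr\pmod{pq},\qquad
T=\min\{\lfloor k/r\rfloor+1,pq\}.
\end{equation}
Then $F(P_j)=f_j$, so $a_{pqr}(k)=\varepsilon S$ by (\ref{kaplan}) and Lemma \ref{binary}.
Conversely, let a configuration be given. Since $cq+dp$ is coprime to $pq$, Dirichlet's theorem
provides a prime $r>pq$ satisfying the first congruence in (\ref{dictionary}). The interval
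$[(T-1)r,Tr)$ then contains an integer $k$ satisfying the second. \qed\\

For $0\le j<p$ we call $P_j$ a {\it positive point} and
$P_{j+q}=P_j+(qc,0)$ a {\it negative point}, the {\it partner} of $P_j$. Every column contains exactly
one positive and one negative point. A row contains either none of these points, or exactly one
positive point together with its partner.\\
\indent Write $S=S_U-S_V$, where $S_U$ and $S_V$ are obtained from $S$ on replacing $g$ by $\one_U$
and by $\one_V$, respectively. Each column in $U$ and each row in $V$ contributes $0$ or $\pm1$. Hence
$|S_U|\le u$ and $|S_V|\le v$, and we recover the bound
\begin{equation}
\label{trivial}
M(p;q)\le u+v
\end{equation}
from \cite{GMW}.

\section{An upper bound that depends only on $q$ modulo $p$}
If $q$ is large, then so is $v$, and (\ref{trivial}) is of no use. However, the rows in $V$ can
contain many positive points only if the indices of these points form an arithmetic progression.
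This leads to the following bound.

\begin{Lem}
\label{upper}
We have $M(p;q)\le 2u+\max\{2u+1,s,\lceil p/\nu\rceil\}$.
\end{Lem}
{\it Proof}. Take any configuration. For an integer $t$ let $H(t)=1$ if $\langle t\rangle_{pq}<T$
and $H(t)=0$ otherwise, so that $\chi(x,y)=H(xq+yp+\delta)$. Put $\eta(x)=H(xq)$ and
$$J=\{0\le j<p: y_j\in V\},\qquad S'=\sum_{j\in J}\big(\eta(x_j)-\eta(x_j+qc)\big).$$
\indent We first show that $|S+S'|\le 2u$. We have
$S+S'=\sum_{j=0}^{p-1}(w(P_j)-w(P_{j+q}))$, with
$$w(x,y)=\one_U(x)\chi(x,y)+\one_V(y)\big(\eta(x)-\chi(x,y)\big).$$
The set $U'=\{x\in\mathbb Z/p\mathbb Z:\langle xq-T\rangle_{pq}<uq\}$ has $u$ elements. We claim that
\begin{equation}
\label{sandwich}
-\one_{U'}(x)\le w(x,y)\le \one_U(x).
\end{equation}
This is clear unless $y\in V$ and $\eta(x)\ne\chi(x,y)$. In that case (\ref{uv}) shows that
$\chi(x,y)=H(xq-m)$ for some $0<m\le uq$. If $\eta(x)=1$, then $H(t-1)=0$ and $H(t)=1$ for some
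$xq-m<t\le xq$. Such a $t$ is divisible by $pq$, so $x\in U$, while $w(x,y)=1$. If $\eta(x)=0$, then
$H(t-1)=1$ and $H(t)=0$ for some $t$ in the same range. Now $t\equiv T\pmod{pq}$, so $x\in U'$, while
$w(x,y)\in\{-1,0\}$. This proves (\ref{sandwich}). It follows that the sum of $w$ over the positive
points lies in $[-u,u]$, and so does its sum over the negative points. Hence $|S+S'|\le 2u$.\\
\indent It remains to bound $S'$. Put $N=|J|$. As $|S'|\le N$, we may assume that $N\ge 2u+2$. The
pairs $(j,y)\in\mathbb Z^2$ with $y\equiv y_0+jd\pmod q$ form a translate of a lattice of determinant
$q$. Exactly $N$ of them lie in the rectangle $[0,p-1]\times[-v,-1]$, one for each $j\in J$. If these
were not collinear, then by Pick's theorem their convex hull would have area at least
$(N-2)q/2\ge uq$. This is impossible, since the rectangle has area $(p-1)(v-1)<uq$. So they are
consecutive lattice points on a line, and
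$$J=\{j_1,j_1+n,\ldots,j_1+(N-1)n\},\qquad 1\le n<p,\qquad N\le\lceil p/n\rceil.$$
If $n\ge\nu$, then $|S'|\le\lceil p/\nu\rceil$. If $n<\nu$, then $t=\tilde s/n$ is an integer and
$qc=tnc$ in $\mathbb Z/p\mathbb Z$. On writing $\eta_i=\eta(x_{j_1}+inc)\in\{0,1\}$ for
$i\in\mathbb Z$, we obtain
$$|S'|=\Big|\sum_{i=0}^{N-1}(\eta_i-\eta_{i+t})\Big|\le |t|\le s.$$
The result now follows from Lemma \ref{config}. \qed\\

\noindent {\tt Example}. If $p=421$ and $q\equiv 60\pmod{421}$, then $u=7$, $s=60$ and $\nu=7$. Thus
$M(421;q)\le 75$ for all these $q$, whereas $(p+1)/2=211$.

\section{Two constructions of large coefficients}
In the first construction we take $1/r\equiv -s\pmod{pq}$. For $q\equiv2\pmod p$ this is the choice
made by M\"oller \cite{Moeller}, and for $q>p^2$ the resulting heights were determined by Bachman
\cite{Bachman}. We only need a lower bound, but we need it for all $q>p$.

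\begin{Lem}
\label{first}
We have $M(p;q)\ge\min\{u,\lceil p/6\rceil\}\ge u/3$.
\end{Lem}
{\it Proof}. Observe that $(p+q)s\le 5pq/6$. This follows from $s<p/2$ if $q\ge 3p/2$, and from
$s\le q-p$ if $q<3p/2$. Put $L=\min\{u,\lceil p/6\rceil\}$ and
$$P_j=\begin{cases}\big(j,\,(L-1-j)(q-s)/p\big) & \text{if }\tilde s=s;\\
\big(L-1-j,\,j(q+s)/p\big) & \text{if }\tilde s=-s.\end{cases}$$
Then $F(P_j)\equiv f+js\pmod{pq}$, where $f=(L-1)(q-s)+\delta$ in the first case and
$f=(L-1)q+\delta$ in the second. As $s$ is coprime to $pq$, both coordinates of $P_1-P_0$ are
non-zero. For $0\le j<p+q$ we have
$$0\le f+js\le (L-1)q+(p+q)s<pq,$$
and so $F(P_j)=f+js$ increases with $j$ in this range. Take $T=F(P_{L-1})+1$. Among the positive and
negative points, $\chi$ is then non-zero exactly at $P_0,\ldots,P_{L-1}$. These points have $x\in U$
and $0\le y<q/2$, hence $y\notin V$. Thus $S=L$, and Lemma \ref{config} applies. Finally,
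$L\ge u/3$ because $u<p/2$. \qed\\

In the second construction we take $1/r\equiv\pm(p+q)/n\pmod{pq}$. The case $n=2$ was used in
\cite{GMW} for $q\equiv\pm1\pmod p$. With this choice the positive points lie on diagonal segments.
We place one segment so that its points are counted in the columns of $U$, while their partners
are counted in the rows of $V$.

\begin{Def}
A pair $(n,K)$ of positive integers with $n<p$ is said to be admissible if
$\|q/n\|_p\ge K$ and $n(K-1)+s<p$.
\end{Def}

\begin{Lem}
\label{admissible}
The pair $(n,K)$ is admissible in each of the following cases:
$$n=1,\ K\le s;\qquad n=2,\ K\le\lceil s/2\rceil;\qquad n=\nu,\ K\le\lceil (p-s)/\nu\rceil.$$
\end{Lem}
{\it Proof}. Let $t\equiv q/n\pmod p$ with $|t|=\|q/n\|_p$. Since $nt\equiv\tilde s\pmod p$, we have
$n|t|\ge s$. If $n=\nu$, then moreover $nt\ne\tilde s$, and so $n|t|\ge p-s$. Thus $|t|\ge K$ in each
case. Furthermore $n(K-1)<s<p-s$ in the first two cases, and $n(K-1)<p-s$ in the third. \qed

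\begin{Lem}
\label{second}
Let $(n,K)$ be admissible and suppose that
\begin{equation}
\label{size}
K\le u+v,\qquad (u+v-1)p\le (K-1)q.
\end{equation}
{\rm (a)} If $K=u+v$ or $n\nmid s$, then $M(p;q)\ge K$.\\
{\rm (b)} If $n\ge2$, then $M(p;q)\ge K-u$.
\end{Lem}
{\it Proof}. In both parts we have $K=u+v$ or $n\ge2$. From (\ref{size}) we get
$(K-1)q\ge vp\ge uq-1$, so that $K>u$. We also get
\begin{equation}
\label{span}
n(u+v-1)+s\le\big(n(K-1)+s\big)\frac qp<q.
\end{equation}

\noindent {\tt The configuration}. For $\sigma\in\{1,-1\}$ put
$$b=\langle\sigma q/n\rangle_p,\qquad e=\langle-\sigma\tilde s/n\rangle_q.$$
Then $K\le b\le p-K$, $e\ne0$ and $bq\ne ep$. Changing $\sigma$ replaces $(b,e)$ by $(p-b,q-e)$, so
we can choose $\sigma$ such that $bq<ep$. We take $T=bq$ and $(c,d)=(\sigma/n,\sigma/n)$. Then
\begin{equation}
\label{steps}
P_{j+\sigma n}=P_j+(1,1),\qquad P_{j+q}=P_j+(b,0),\qquad P_{j-\tilde s+q}=P_j+(0,e).
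\end{equation}
The integers $j$ with $0\le j<p$ and $0\le j-\tilde s<p$ form a set $I$ of $p-s$ consecutive
integers. Let $j^*$ be the largest element of $I$ if $\sigma=1$, and the smallest if $\sigma=-1$.
Choose $P_0$ such that $P_{j^*}=(u-1,u-1)$, and put
$$j(i)=j^*-\sigma n(u-1-i).$$
Then $P_{j(i)}=(i,i)$ for every integer $i$. Since $n(K-1)<p-s$, we have
\begin{equation}
\label{run}
j(i)\in I\qquad\text{for }u-K\le i\le u-1.
\end{equation}

\noindent {\tt The columns in $U$}. Let $0\le i<u$. By (\ref{steps}) and (\ref{run}), the positive
point in column $i$ is $(i,i)$ and the negative point is $(i,i+e)$. Put $m=i(p+q)+\delta$. By
(\ref{uv}) and (\ref{size}),
\begin{equation}
\label{low}
0\le m\le (u+v-1)p-q+\varepsilon+\delta<(u+v-1)p<bq.
\end{equation}
Hence $\chi(i,i)=1$, and so $S_U\ge0$.\\
\indent Under the hypothesis of (a) we claim that $e'=q-e$ is at least $u+v$. Suppose that it is
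not. We have $ne'\equiv\sigma\tilde s\pmod q$, and $|ne'-\sigma\tilde s|<q$ by (\ref{span}), so
$ne'=s$. Then $n$ divides $s$ and $K\le\|q/n\|_p=e'<u+v$, contrary to the hypothesis. By the claim
and (\ref{low}) we have $bq<m+ep<pq$, that is $\chi(i,i+e)=0$. So in part (a) we even have $S_U=u$.\\

\noindent {\tt The rows in $V$}. Let $-v\le i\le-1$. If $\sigma=1$, then $p-1-s\le j^*\le p-1$, and
(\ref{span}) gives $p-q\le j(i)<p$. If $\sigma=-1$, then $0\le j^*\le s$, and (\ref{span}) gives
$0\le j(i)<q$. In both cases $j(i)$ lies in a set of $q$ consecutive integers containing
$0,1,\ldots,p-1$. The point $P_j$ is in row $i$ exactly when $j\equiv j(i)\pmod q$. Hence row $i$
contains a positive point if and only if $0\le j(i)<p$, and this point is then $(i,i)$.\\
\indent Consider such a row. Its contribution to $-S_V$ is $\chi(i+b,i)-\chi(i,i)$. Put
$m=|i|(p+q)-\delta$. By (\ref{uv}),
$$0<m\le |i|q+vp-\delta\le(|i|+u)q.$$
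We have $|i|+u\le(p+1)/2$. For $n\ge2$ this holds since $n(|i|+u-1)=|j(i)-j^*|\le p-1$, and for
$K=u+v$ it holds since $|i|+u\le K<p/2$. In particular $m<pq$. As $F(i,i)=pq-m$ and
$F(i+b,i)=\langle bq-m\rangle_{pq}$, we find that
$$\chi(i+b,i)=1\iff m\le bq,\qquad \chi(i,i)=1\iff m>(p-b)q.$$
A contribution $-1$ would require $m>\max\{b,p-b\}q\ge(p+1)q/2$, which is impossible. Each of the
$K-u\le v$ rows with $|i|\le K-u$ contains a positive point by (\ref{run}), and contributes $1$ because
$m\le Kq\le\min\{b,p-b\}q$. Thus $-S_V\ge K-u$.\\

We conclude that $S=S_U-S_V$ is at least $K$ in part (a) and at least $K-u$ in part (b). Now apply
Lemma \ref{config}. \qed

\subsection{An example of the second construction}
Let $p=7$ and $q=13$. Then $u=1$, $v=2$, $\varepsilon=-1$, $\delta=1$ and $\tilde s=-1$, so that
$U=\{0\}$ and $V=\{11,12\}$. The pair $(n,K)=(2,3)$ is admissible. The proof of Lemma \ref{second}
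gives $\sigma=1$, $b=3$, $e=7$, $T=39$ and $j^*=5$. The points are listed in Table 1.

\begin{center}
{\bf TABLE 1}\\[2mm]
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline
$j$ & $P_j$ & $F$ & $g\chi$ & $P_{j+q}$ & $F$ & $g\chi$\\
\hline
0 & $(1,4)$ & 42 & 0 & $(4,4)$ & 81 & 0\\
1 & $(5,11)$ & 52 & 0 & $(1,11)$ & 0 & $-1$\\
2 & $(2,5)$ & 62 & 0 & $(5,5)$ & 10 & 0\\
3 & $(6,12)$ & 72 & 0 & $(2,12)$ & 20 & $-1$\\
4 & $(3,6)$ & 82 & 0 & $(6,6)$ & 30 & 0\\
5 & $(0,0)$ & 1 & 1 & $(3,0)$ & 40 & 0\\
6 & $(4,7)$ & 11 & 0 & $(0,7)$ & 50 & 0\\
\hline
\end{tabular}
\end{center}

\noindent We read off that $S=3$. The values $r=191$ and $k=7294$ satisfy (\ref{dictionary}), and
so $a_{7\cdot13\cdot191}(7294)=-3$.

\section{Proof of Theorems \ref{order} and \ref{exact}}
{\it Proof of Theorem \ref{exact}}. Put $K=u+v$. Then (\ref{size}) holds, and by Lemma
\ref{admissible} one of the pairs $(1,K)$ and $(\nu,K)$ is admissible. Lemma \ref{second}(a) gives
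$M(p;q)\ge u+v$, and (\ref{trivial}) gives the reverse inequality. \qed\\

The number $s<p$ is divisible by ${\rm lcm}(1,2,\ldots,\nu-1)$. By the prime number theorem we have
$\log{\rm lcm}(1,2,\ldots,N)\sim N$. Therefore, uniformly in $q$,
\begin{equation}
\label{nu}
\nu\le(1+o(1))\log p\qquad (p\to\infty).
\end{equation}
Since $\max\{s,(p-s)/\nu\}\ge p/(\nu+1)$, Corollary \ref{small} follows from Theorem \ref{exact} and
(\ref{nu}).\\

\noindent {\tt Remark}. It is also asked in \cite[Section 11]{GMW} whether $M(p;q)=7$ when $p>11$
and $q$ is a prime of the form $6p-1$ or $(5p\pm1)/2$. The answer is yes. There is no such prime for
$p=13$, so $p\ge17$. In the first case $(u,v,s,\nu)=(1,6,1,2)$, and in the second $(u,v)=(2,5)$ and
$s=(p-1)/2$. Theorem \ref{exact} applies to both.\\

\noindent {\it Proof of Theorem \ref{order}}. We have $M(p;q)<2v$ by (\ref{uv}) and (\ref{trivial}),
and $M(p;q)\le5E$ by Lemma \ref{upper}. This proves the upper bound.\\
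\indent For the lower bound put $K=\max\{\lceil s/2\rceil,\lceil(p-s)/\nu\rceil\}$. As $s<p/2$, we
have $E\le\max\{u,2K\}$. If $K\ge u+v$, then $M(p;q)>v$ by Theorem \ref{exact}. If $K\le2u$, then
$E\le4u$, and $M(p;q)\ge E/12$ by Lemma \ref{first}. In the remaining case $2u<K<u+v$, and
(\ref{size}) holds because
$$(u+v-1)p\le(u-1)p+uq+1\le2uq\le(K-1)q.$$
By Lemma \ref{admissible} one of the pairs $(2,K)$ and $(\nu,K)$ is admissible. So Lemma
\ref{second}(b) yields $M(p;q)\ge K-u>K/2\ge E/4$. \qed

\section{Proof of the asymptotic formula for $m(p)$}
To exploit Lemma \ref{upper} we want $s$ to be a multiple of ${\rm lcm}(1,2,\ldots,N)$, with $N$
close to $\log p$. This leaves only a very short range for the cofactor, which has to be chosen so
that $u$ is small. The next lemma does this. The exponential sum estimate in its proof is due to
Karatsuba \cite{Kar1,Kar2} (see also Bourgain and Garaev \cite{BG}). We include the argument for
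completeness.

\begin{Lem}
\label{karatsuba}
Let $h\ge2$ be an integer and let the prime $p$ be large enough in terms of $h$. For every integer
$a$ coprime to $p$ there is an integer $k$ with
$$1\le k\le p^{2/(2h-1)},\qquad \|a/k\|_p\le p^{1-1/(5h^3)}.$$
\end{Lem}
{\it Proof}. Put $X=\frac12p^{1/(2h-1)}$. The letter $l$, with or without indices, will run over
the primes in $(h,X]$. Their number is $R=p^{1/(2h-1)+o(1)}$. Consider the congruence
\begin{equation}
\label{symmetric}
\frac1{l_1}+\cdots+\frac1{l_h}\equiv\frac1{l_{h+1}}+\cdots+\frac1{l_{2h}}\pmod p.
\end{equation}
After multiplication by $l_1\cdots l_{2h}$, both sides are positive integers not exceeding
$hX^{2h-1}<p$. So (\ref{symmetric}) is an equality of rational numbers. For any $l$, the difference
of its multiplicities on the two sides must then be divisible by $l$, and hence is zero since
$l>h$. Thus (\ref{symmetric}) has at most $h!R^h$ solutions.\\
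\indent Write $\ee(z)=\exp(2\pi i\langle z\rangle_p/p)$, and for $p\nmid t$ put
$W(t)=\sum_{l_1,l_2}\ee(t/(l_1l_2))$. For $\lambda$ modulo $p$ let $N(\lambda)$ be the number of
solutions of $1/l_1+\cdots+1/l_h\equiv\lambda\pmod p$. By H\"older's inequality there are complex
numbers $\omega_l$ of modulus one such that
$$|W(t)|^h\le R^{h-1}\sum_l\Big|\sum_\lambda N(\lambda)\ee(t\lambda/l)\Big|
=R^{h-1}\sum_\lambda N(\lambda)Z(\lambda),$$
where $Z(\lambda)=\sum_l\omega_l\ee(t\lambda/l)$. We have $\sum N(\lambda)=R^h$. Our count for
(\ref{symmetric}) gives $\sum N(\lambda)^2\le h!R^h$ and $\sum|Z(\lambda)|^{2h}\le p\,h!R^h$. A second
application of H\"older's inequality now yields
\begin{align*}
|W(t)|^{2h^2}&\le R^{2h(h-1)}\Big(\sum_\lambda N(\lambda)\Big)^{2h-2}
\sum_\lambda N(\lambda)^2\sum_\lambda|Z(\lambda)|^{2h}\\
&\le (h!)^2pR^{4h^2-2h}=R^{4h^2}p^{-1/(2h-1)+o(1)}.
\end{align*}
Hence $|W(t)|\le R^2p^{-1/(4h^3)}$ for large $p$.\\
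\indent Put $Y=\lceil p^{1-1/(5h^3)}\rceil$. By orthogonality and Parseval's identity, the number of
solutions of $a/(l_1l_2)\equiv y-y'\pmod p$ with $0\le y,y'<Y$ equals
$$\frac{R^2Y^2}p+\frac1p\sum_{t=1}^{p-1}W(at)\Big|\sum_{y=0}^{Y-1}\ee(ty)\Big|^2
\ge R^2Y\Big(\frac Yp-p^{-1/(4h^3)}\Big)>0.$$
For any solution, $k=l_1l_2$ has the required properties. \qed\\

\noindent {\it Proof of Theorem \ref{main}}. We begin with the upper bound. Fix $h\ge3$ and put
$$\theta=\frac2{2h-1},\qquad N=\lfloor(1-2\theta)\log p\rfloor,\qquad
L={\rm lcm}(1,2,\ldots,N)=p^{1-2\theta+o(1)}.$$
For large $p$ let $k$ be given by Lemma \ref{karatsuba} with $a\equiv1/L\pmod p$. Then
$Lk\le p^{1-\theta+o(1)}<p/2$. There are infinitely many primes $q\equiv Lk\pmod p$ exceeding $p$,
and each of them satisfies
$$s=Lk\le p^{1-\theta+o(1)},\qquad u=\|a/k\|_p\le p^{1-1/(5h^3)},\qquad \nu>N.$$
By Lemma \ref{upper} we infer that
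$$m(p)\le\Big(\frac1{1-2\theta}+o(1)\Big)\frac p{\log p}.$$
As $h$ is arbitrary, it follows that $m(p)\le(1+o(1))p/\log p$.\\
\indent For the lower bound let $q>p^2$ be any prime, so that $v\ge(q-1)/p\ge p$. If
$s\ge12p/\log p$, then $M(p;q)\ge s/12\ge p/\log p$ by Theorem \ref{order}. So assume that
$s<12p/\log p$, and put $K=\lceil(p-s)/\nu\rceil$. Then $K<u+v$, and by (\ref{nu}) we have
$K\ge(1+o(1))p/\log p$, uniformly in $q$. If $u\ge K-1$, then
$M(p;q)\ge\min\{K-1,p/6\}$ by Lemma \ref{first}. If $u\le K-2$, then
$$(u+v-1)p\le(u-1)p+uq+1\le(u+1)q\le(K-1)q,$$
so (\ref{size}) holds. The pair $(\nu,K)$ is admissible and $\nu\nmid s$, so $M(p;q)\ge K$ by Lemma
\ref{second}(a). In all cases $M(p;q)\ge(1+o(1))p/\log p$, uniformly for $q>p^2$, and the theorem
follows. \qed

\end{document}
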